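\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Um}{Um}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SK}{SK}
\DeclareMathOperator{\Symp}{Sp}
\DeclareMathOperator{\ESp}{ESp}
\DeclareMathOperator{\KSp}{K_1Sp}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ms}{ms}
\DeclareMathOperator{\msp}{msp}
\DeclareMathOperator{\adj}{adj}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Niceness of the orbit space of unimodular rows via Tsen's theorem}
\author{Claude}
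\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a smooth affine algebra of dimension $d\geq 3$ over an
algebraically closed field. Gupta, Garge and Rao proved, in characteristic
different from $2$ and $3$, that the group structure on $\Um_d(A)/\E_d(A)$ is
nice, and obtained a relative version. We prove both statements by one
matrix argument, in which Tsen's theorem takes the place of higher
Grothendieck--Witt theory. The argument is valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Homotopy classes of maps from a finite complex to a sphere can be added,
provided that the dimension of the complex is less than roughly twice that of
the sphere. The algebraic counterpart of these cohomotopy groups is the orbit
space $\MSE_n(R)=\Um_n(R)/\E_n(R)$. It was made into a group, in a similar
range, by L.~N.~Vaserstein \cite{SV} and W.~van der Kallen \cite{vdK1,vdK2}.
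The group structure is called nice when two rows that differ in only one
coordinate are multiplied by multiplying that coordinate, as for Mennicke
symbols.

For affine algebras of dimension $d$ over fields of small cohomological
dimension, niceness in length $d+1$ is due to A.~Garge and R.~A.~Rao
\cite{GR} and to J.~Fasel \cite{Fasel}. Length $d$ is harder, since the
common coordinates of the two rows now cut out a curve and not a finite set.
Let $A$ be a smooth affine algebra of dimension $d$ over an algebraically
closed field of characteristic $\neq 2,3$. The main theorem of A.~Gupta, Garge
and Rao \cite{GGR} says that the following groups are nice:
\begin{itemize}
\item[1.] $\MSE_d(A)$, for $d\geq 3$ (\cite{GGR}, Theorem 6.8);
\item[2.] $\MSE_d(A,I)$, for a principal ideal $I$ if $d=3$, and for any ideal
$I$ if $d\geq 4$ (\cite{GGR}, Theorems 8.1 and 8.2).
\end{itemize}
M.~K.~Keshari and S.~Sharma \cite{KS1,KS2} have since treated some singular
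algebras.

The proof in \cite{GGR} depends on two difficult results. One is Fasel's
equality $\SL_2(S)\cap\E_3(S)=\SL_2(S)\cap\ESp_4(S)$ for a smooth surface $S$,
which \cite{Fasel} obtains from the Gersten spectral sequence for higher
Grothendieck--Witt groups. The other is the symplectic completability of
relative unimodular rows of length four over a threefold (\cite{GGR},
Lemma 6.5).

We use neither. The starting point is that, for units $a,b$ on a curve, the
form $ax^2+by^2-z^2$ is isotropic by Tsen's theorem. In \S3 this is turned
into the required product formula in $\KSp$ of a surface containing the curve.
In \S4 an equality in $\KSp$ of the surface is turned into an elementary
equivalence of rows. In \S5 the two are combined. There is no induction on
$d$, no separate relative case, and no condition on the characteristic. Apart
from the definition of the group structure, we quote only classical results:
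Bertini's theorem, standard facts on curves, the symplectic Whitehead lemma,
Suslin's theorem on stably free modules, and the theorems of Lindel and Vorst
on polynomial rings. They are stated in \S2. No lemma of \cite{GGR} is used.

Several ideas are borrowed. Cutting down by Bertini's theorem, with one
equation congruent to $1$ modulo $I$, is the method of \cite{GGR}. For smooth
surfaces in characteristic $\neq2$, Proposition \ref{mult} also follows from
Fasel's theorem that $\KSp$ injects into $\mathrm{K}_1$, whose proof uses the
cohomological form of Tsen's theorem among its inputs. Passing from symmetric
to symplectic and then to alternating matrices is familiar from Bott
periodicity and the push-forward maps of hermitian $K$-theory; compare
\cite{BL}. Section 4 combines Vaserstein's reduction of alternating matrices
(\cite{SV}, \S5) with the device of Rao and van der Kallen \cite{RvdK}, who
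apply Suslin's theorem relative to $T^2-T$ and then Vorst's theorem; see
\cite{Gupta} for a version relative to a principal ideal. What is added here
is the direct calculation of \S3, and the observation that it suffices.

\section{Preliminaries}

All rings are commutative, and $k$ is an algebraically closed field of
arbitrary characteristic. The zero ring counts as a smooth affine
$k$-algebra. We write $1_n$ for the identity matrix, $e_i$ for its rows,
$\perp$ for the block sum of matrices, and $\langle x_1,\dots,x_n\rangle$ for a
diagonal matrix. For an ideal $I$ of $R$, the set $\Um_n(R,I)$ consists of the
unimodular rows congruent to $e_1$ modulo $I$. The group $\E_n(R,I)$ is the
normal subgroup of $\E_n(R)$ generated by the $E_{ij}(x)$ with $x\in I$, and
$\MSE_n(R,I)=\Um_n(R,I)/\E_n(R,I)$. Orbits are denoted by square brackets.

\begin{definition}\label{rule}{\rm (Vaserstein--van der Kallen rule)}
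Let $n\geq3$. A group operation $\ast$ on $\MSE_n(R)$ obeys the $Vv$ rule if
\[
[b,a_2,\dots,a_n]\ast[a,a_2,\dots,a_n]=[a(b+p)-1,\,(b+p)a_2,\,a_3,\dots,a_n]
\]
whenever the rows on the left are unimodular and $ap\equiv1$ modulo
$(a_2,\dots,a_n)$. It is nice if this product always equals
$[ab,a_2,\dots,a_n]$.
\end{definition}

Exchanging two coordinates and changing the sign of one of them is an
elementary transformation. So a nice operation is multiplicative in every
coordinate.

Let $\ZZ\oplus I$ be the ring obtained by adjoining an identity to $I$. It
maps to $R$ by $(m,x)\mapsto m+x$.

\begin{theorem}\label{excision}{\rm (van der Kallen; \cite{vdK1}, Theorem 3.21)}
For $n\geq3$ the natural maps
\[
\MSE_n(R,I)\longleftarrow\MSE_n(\ZZ\oplus I,I)\longrightarrow\MSE_n(\ZZ\oplus I)
\]
are bijective.
\end{theorem}

By definition, an operation on $\MSE_n(R,I)$ obeys the $Vv$ rule if the
corresponding operation on $\MSE_n(\ZZ\oplus I)$ does, and it is nice if it is
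multiplicative in every coordinate. A row in $\Um_n(R,I)$ has a unique lift
to $\Um_n(\ZZ\oplus I,I)$, and lifting respects products in one coordinate.
Hence $\MSE_n(R,I)$ is nice if $\MSE_n(\ZZ\oplus I)$ is.

The absolute case is the case $I=R$. Indeed $\ZZ\oplus R\cong\ZZ\times R$, and
the bijection $\MSE_n(\ZZ\oplus R)\to\MSE_n(R)$ is induced by the projection
onto $R$. So the absolute $Vv$ rule implies the relative one for $I=R$.

\begin{lemma}\label{bertini}{\rm (Bertini; {\it cf.} \cite{Swan})}
Let $A$ be a smooth affine $k$-algebra, $x\in A$, and $J$ an ideal with
$xA+J=A$. Then $x+J$ contains a non-zero-divisor $x'$ such that $A/(x')$ is
smooth.
\end{lemma}

\begin{proof}
Take $y\in J$ comaximal with $x$, and algebra generators $t_1,\dots,t_r$ of
$A$. The functions $x/y,t_1,\dots,t_r$ embed $\operatorname{Spec}A_y$ as a
locally closed subscheme of affine space. A general hyperplane
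$x/y+c_0+\sum c_it_i=0$ contains no component of it and cuts it smoothly.
The element $x'=x+y(c_0+\sum c_it_i)$ has no zero on $V(y)$, so it has the
required properties.
\end{proof}

\begin{theorem}\label{curves}
Let $C$ be a smooth affine $k$-domain of dimension at most $1$.
\begin{enumerate}[\rm(a)]
\item {\rm (Tsen; see \cite{Lang})} Every quadratic form in three variables
over the fraction field of $C$ has a non-trivial zero.
\item Every element of $\Pic(C)$ is a square.
\item {\rm (\cite{BMS}, Chapter II)} For $n\geq3$ we have
$\SL_n(C)/\E_n(C)=\SK_1(C)$, and $\SL_2(C)$ maps onto this group. The class
$\ms(x,y)$ of a matrix in $\SL_2(C)$ depends only on the $\E_2(C)$-orbit of
its first row $(x,y)$, and is multiplicative in $x$.
\end{enumerate}
\end{theorem}

For (b), recall that the Picard group of a smooth affine curve is a quotient
of the group of $k$-points of a Jacobian, and that this group is divisible
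(\cite{Mumford}, \S4).

\begin{theorem}\label{suslin}{\rm (Suslin \cite{Su1})}
If $R$ is an affine $k$-algebra and $n>\dim R$, then $\GL_n(R)$ acts
transitively on $\Um_n(R)$.
\end{theorem}

\begin{theorem}\label{LV}
Let $A$ be a smooth affine $k$-algebra.
\begin{enumerate}[\rm(a)]
\item {\rm (Lindel \cite{Lindel})} Finitely generated projective
$A[T]$-modules are extended from $A$.
\item {\rm (Vorst; \cite{Vorst}, Theorem 3.3, with the local-global principle
of \cite{Su2})} For $n\geq3$, every $\gamma\in\GL_n(A[T])$ with
$\gamma(0)=1_n$ lies in $\E_n(A[T])$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{homotopy}
Let $A$ be as above, $n\geq3$, $\lambda\in A$ and $v(T)\in\Um_n(A[T])$. Then
$v(\lambda)\in v(0)\E_n(A,\lambda A)$.
\end{corollary}

\begin{proof}
By (a), the kernels of $v(T)$ and $v(0)$ over $A[T]$ are isomorphic. So
$v(T)=v(0)\gamma(T)$ with $\gamma$ invertible. Replacing $\gamma$ by
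$\gamma(0)^{-1}\gamma$, we may assume $\gamma(0)=1_n$. By (b), $\gamma$ is a
product of matrices $E_{ij}(h(T))$. As $h(\lambda)-h(0)\in\lambda A$, the
matrices $\gamma(\lambda)$ and $\gamma(0)$ agree in
$\E_n(A)/\E_n(A,\lambda A)$.
\end{proof}

Finally, let $\psi_1=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
let $\psi_m$ be the block sum of $m$ copies of $\psi_1$, and let
$\Symp_{2m}(R)=\{\tau:\tau^t\psi_m\tau=\psi_m\}$. Thus $\Symp_2=\SL_2$. When we
display a symplectic matrix in $m\times m$ blocks, we list the odd-numbered
basis vectors first. The group $\ESp_{2m}(R)$ is then generated by
\begin{equation}\label{gens}
U(X)=\begin{pmatrix}1_m&X\\0&1_m\end{pmatrix},\quad
L(X)=\begin{pmatrix}1_m&0\\X&1_m\end{pmatrix},\quad
\Delta(g)=\begin{pmatrix}g&0\\0&(g^t)^{-1}\end{pmatrix},
\end{equation}
with $X$ symmetric and $g=E_{ij}(x)$. It also contains $\Delta(g)$ for
invertible diagonal $g$, since $\langle u,u^{-1}\rangle\in\E_2(R)$. The
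symplectic Whitehead lemma (see \cite{Vas,SV}) says that the stable quotient
$\KSp(R)=\Symp(R)/\ESp(R)$ is an abelian group, in which the class of
$\sigma\perp\tau$ is the product of the classes of $\sigma$ and $\tau$. For
$(x,y)\in\Um_2(R)$, let $\msp(x,y)\in\KSp(R)$ be the class of a matrix in
$\SL_2(R)$ with first row $(x,y)$. Two such matrices differ by a left factor
$E_{21}(z)$, so this is well defined.

\section{Symplectic symbols along a curve}

Put $H=\left(\begin{smallmatrix}0&1_2\\1_2&0\end{smallmatrix}\right)$. In the
next lemma this summand absorbs first a square in $\Pic(C)$ and then a square
in $\SK_1(C)$.

\begin{lemma}\label{form}
Let $C$ be a smooth affine $k$-algebra of dimension at most $1$, and let $a,b$
be units of $C$. There are $\varepsilon\in\E_7(C)$ and a symmetric $3\times3$
matrix $X$ such that
\[
\varepsilon\,\bigl(\langle a,b,-1\rangle\perp H\bigr)\,\varepsilon^t
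=\langle ab\rangle\perp N,\qquad N=\begin{pmatrix}0&1_3\\1_3&X\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
Since $C$ is a finite product of domains, we may assume it is a domain. Put
$S=\langle a,b,-1\rangle\perp H$. By Tsen's theorem $\langle a,b,-1\rangle$ has
an isotropic line over the fraction field. Its intersection $P$ with $C^3$ is
a direct summand of rank one, because $C^3/P$ is torsion-free. Choose an
invertible module $Q$ with $P\otimes Q^{\otimes2}\cong C$.

Now $H$ is the hyperbolic form on $F\oplus F^*$, where
$F=C^2\cong Q\oplus Q^{-1}$. The submodule $Q\subset F$ and its annihilator
$(F/Q)^*\cong Q$ in $F^*$ span a totally isotropic direct summand. So $S$ has
a totally isotropic direct summand isomorphic to $P\oplus Q\oplus Q$. This
module has trivial determinant, hence is free; let $v_1,v_2,v_3$ be a basis.

Since $S$ is invertible, there are $w_1,w_2,w_3\in C^7$ with
$v_iSw_j^t=\delta_{ij}$. These six vectors have a Gram matrix $N$ of the stated
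shape, with $\det N=-1$. They therefore span a free orthogonal summand. Its
complement is stably free of rank one, hence free. Scaling a generator of the
complement by a unit, we obtain $g\in\SL_7(C)$ with
$gSg^t=\langle u\rangle\perp N$. Comparing determinants gives $u=ab$.

It remains to make $g$ elementary. Write the class of $g^{-1}$ in $\SK_1(C)$
as $\ms(x,y)$. By Lemma \ref{bertini} we may assume that $C/(y)$ is a finite
product of copies of $k$. Then $x\equiv z^2$ modulo $y$ for some $z$, so
$\ms(x,y)=\ms(z,y)^2$. Let $h\in\SL_2(C)$ have first row $(z,y)$, and put
$g'=1_3\perp h\perp(h^t)^{-1}$. Then $g'S(g')^t=S$. As
$(h^t)^{-1}=\psi_1h\psi_1^{-1}$, the class of $g'$ is $\ms(z,y)^2$. Take
$\varepsilon=gg'$.
\end{proof}

\begin{proposition}\label{mult}
Let $B$ be a ring and $c\in B$. Assume that $C=B/(c)$ is a smooth affine
$k$-algebra of dimension at most $1$. If $a,b\in B$ are units modulo $c$, then
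\[
\msp(a,c)\,\msp(b,c)=\msp(ab,c)\quad\text{in }\KSp(B).
\]
\end{proposition}

\begin{proof}
We extend the symbol to symmetric $m\times m$ matrices $S$ over $B$ that are
invertible modulo $c$. If $p\det S-qc=1$, then
\[
\begin{pmatrix}S&c1_m\\ q1_m&p\adj S\end{pmatrix}
\]
is symplectic, since its blocks are symmetric and commute. Two symplectic
matrices with the same upper half differ by a left factor $L(X)$. So we may
define $\phi(S)\in\KSp(B)$ as the class of any symplectic matrix with upper
half $(S,\,c1_m)$. Clearly $\phi(\langle a\rangle)=\msp(a,c)$. Moreover:
\begin{enumerate}[(i)]
\item $\phi(S\perp S')=\phi(S)\phi(S')$, by the Whitehead lemma.
\item $\phi(S)$ depends only on $S$ modulo $c$, since
$(S,\,c1_m)L(X)=(S+cX,\,c1_m)$.
\item $\phi(\varepsilon S\varepsilon^t)=\phi(S)$ for $\varepsilon\in\E_m(B)$:
multiply by $\Delta(\varepsilon)$ on the left and by $\Delta(\varepsilon^t)$ on
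the right.
\item $\phi(S)=1$ if $S$ is a product of elementary and invertible diagonal
matrices over $B$, since $(S,\,c1_m)$ is then the upper half of
$\Delta(S)U(cS^{-1})$.
\end{enumerate}
Lift the matrices $\varepsilon$ and $X$ of Lemma \ref{form} to an element of
$\E_7(B)$ and a symmetric matrix over $B$. By (i)--(iii),
\[
\msp(a,c)\,\msp(b,c)\,\phi(\langle-1\rangle\perp H)=\msp(ab,c)\,\phi(N).
\]
Here $\langle-1\rangle\perp H$ is a signed permutation matrix, and $N$ is a
permutation matrix times a unitriangular matrix. So (iv) applies to both.
\end{proof}

\section{From symplectic symbols to elementary orbits}

Call an alternating matrix over $R/J$ \emph{liftable} if it is the image of an
invertible alternating matrix over $R$.

\begin{lemma}\label{lift}
Let $R$ be an affine $k$-algebra of dimension at most $4$, $J$ an ideal, and
$\theta$ an alternating matrix of size $2r\geq4$ over $R/J$. If
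$\theta\perp\psi_m$ is liftable, then so is $\theta$.
\end{lemma}

\begin{proof}
It suffices to treat $m=1$. Let $M$ be an invertible alternating lift of
$\theta\perp\psi_1$. Its last row is $(-v,0)$, where $v\in\Um_{2r+1}(R)$ is
congruent to $e=e_{2r+1}$ modulo $J$.

The ring $R'=\{(x,y)\in R\times R:x-y\in J\}$ is finite over $R$, so it is
affine of dimension at most $4$. The pair $(v,e)$ is a row over $R'$. It is
unimodular, being so over the integral extension $R\times R$. Theorem
\ref{suslin} for $R'$ gives $g_1,g_2\in\GL_{2r+1}(R)$, congruent modulo $J$,
with $vg_1=e$ and $eg_2=e$. Put $g=g_1g_2^{-1}\perp1$.

Then $g^tMg$ is again an invertible alternating lift of $\theta\perp\psi_1$,
and its last row is $(-e,0)$. Expanding the determinant along the last row
and the last column shows that its upper left $2r\times2r$ block is
invertible. This block lifts $\theta$.
\end{proof}

\begin{proposition}\label{orbit}
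Let $A$ be a smooth affine $k$-algebra, $n\geq3$, and $a_3,\dots,a_n\in A$.
Assume that $D=A/(a_4,\dots,a_n)$ has dimension at most $3$ and that the image
$s$ of $a_3$ in $D$ is a non-zero-divisor. {\rm(}For $n=3$, read $D=A$.{\rm)}
Put $B=D/(s)$, and let $\lambda\in A$ have image $1$ in $B$. Let
$u_0,u_1\in A^2$ be rows that become unimodular over $B$ and have the same
symbol in $\KSp(B)$. Then
\[
(\lambda u_1,a_3,\dots,a_n)\in(\lambda u_0,a_3,\dots,a_n)\,\E_n(A,\lambda A).
\]
\end{proposition}

\begin{proof}
We shall join the two rows by a unimodular row over $A[T]$. A bar denotes
reduction modulo $s$. Choose $2\times2$ matrices $\alpha_i$ over $D$ with
first row $u_i$ and $\bar\alpha_i\in\SL_2(B)$. Put
\[
u=(\lambda-T)u_0+Tu_1,\qquad \alpha=(\lambda-T)\alpha_0+T\alpha_1,\qquad
f=T^2-\lambda T.
\]
For some $m$, the matrices $\bar\alpha_0\perp1_{2m}$ and
$\bar\alpha_1\perp1_{2m}$ differ by a product of generators \eqref{gens}.
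Multiplying the parameters $X$ and $x$ of these generators by $T$, we get
$\tau\in\Symp_{2m+2}(B[T])$ with $\tau(i)=\bar\alpha_i\perp1_{2m}$ for $i=0,1$.
Then $\tau-(\bar\alpha\perp1_{2m})$ is divisible by $T^2-T=\bar f$. So $\tau$
lifts to a matrix $\beta$ over $D[T]$, not necessarily invertible, with
$\beta\equiv\alpha\perp1_{2m}$ modulo $f$.

The rings $D[T]$ and $D[T]/(f)$ are free over $D$, so $s$ is a
non-zero-divisor in both. Let $\gamma$ be a matrix over either ring that is
symplectic modulo $s$. Writing $\psi$ and $1$ for the standard alternating
matrix and the identity matrix of the same size as $\gamma$, set
\[
\Theta(\gamma)=
\begin{pmatrix}(\gamma^t\psi\gamma-\psi)/s&\gamma^t\psi\\ \psi\gamma&s\psi\end{pmatrix}
=\frac1s\begin{pmatrix}1&0\\ \gamma&s1\end{pmatrix}^{t}
\begin{pmatrix}-\psi&0\\0&\psi\end{pmatrix}
\begin{pmatrix}1&0\\ \gamma&s1\end{pmatrix}.
\]
The first expression shows that $\Theta(\gamma)$ has entries in the ring. The
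second shows that it is alternating of determinant $1$.

Modulo $f$, and after reordering the basis, $\Theta(\beta)$ is the block sum
of $\Theta(\alpha)$ and $m$ copies of
$\Theta(1_2)=\left(\begin{smallmatrix}0&\psi_1\\ \psi_1&s\psi_1\end{smallmatrix}\right)$.
The latter becomes $\psi_2$ in the basis $e_1,\,e_4,\,e_3-se_1,\,e_2$. These
changes of basis are defined over $D$. Hence $\Theta(\alpha)\perp\psi_{2m}$ is
liftable from $D[T]/(f)$ to $D[T]$. By Lemma \ref{lift}, so is the $4\times4$
matrix $\Theta(\alpha)$.

The last row of $\Theta(\alpha)$ is $-(u,s,0)$. The last row of an invertible
alternating lift is unimodular and ends in $0$. So there is $z\in A[T]^3$ such
that $(u,a_3)+fz$ is unimodular over $D[T]$. This means that
\[
v(T)=\bigl((u,a_3)+fz,\ a_4,\dots,a_n\bigr)
\]
is unimodular over $A[T]$. The two rows in the statement are $v(\lambda)$ and
$v(0)$, and Corollary \ref{homotopy} applies.
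\end{proof}

\section{Niceness of the absolute and relative orbit spaces}

\begin{theorem}\label{main}
Let $A$ be a smooth affine algebra of dimension $d\geq3$ over an algebraically
closed field, and let $I$ be an ideal of $A$. Then a group structure on
$\MSE_d(A)$ or on $\MSE_d(A,I)$ that obeys the $Vv$ rule is nice. That is, in
each coordinate,
\[
[a_1,\dots,b,\dots,a_d]\ast[a_1,\dots,a,\dots,a_d]=[a_1,\dots,ab,\dots,a_d].
\]
\end{theorem}

\begin{proof}
By \S2 it is enough to show that $\MSE_d(R)$ is nice for $R=\ZZ\oplus I$, where
$I=A$ is allowed. We use the same letter for an element of $R$ and its images
in $A$ and in quotients of $A$. Let $(a,a_2,\dots,a_d)$ and
$(b,a_2,\dots,a_d)$ be unimodular over $R$. We may add to any $a_i$ a multiple
of $ab$ or of another $a_j$, since this changes neither the orbits of these two
rows nor the orbit of $(ab,a_2,\dots,a_d)$.

We first use such moves to normalize the residues in $R/I=\ZZ$. The Euclidean
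algorithm on $a_2,\dots,a_d$ makes $a_2\equiv0$. Adding $ab$ to $a_2$ then
makes $(a_2,\dots,a_d)$ unimodular modulo $I$. A second run of the algorithm
gives
\begin{equation}\label{normal}
(a_2,\dots,a_{d-1},a_d)\equiv(0,\dots,0,1)\pmod I .
\end{equation}

Next, for $i=d,d-1,\dots,2$ in turn, apply Lemma \ref{bertini} to the ring
$A/(a_{i+1},\dots,a_d)$, the element $a_i$, and the image of the ideal
$I\cdot(ab,a_2,\dots,a_{i-1})$. The hypothesis holds because both factors of
this ideal are comaximal with $(a_i,\dots,a_d)$. Each step adds to $a_i$ a
combination of $ab,a_2,\dots,a_{i-1}$ with coefficients in $I$. So it can be
carried out in $R$, and it preserves \eqref{normal}. After these steps,
\[
D=A/(a_4,\dots,a_d),\qquad B=D/(a_3),\qquad C=B/(a_2)
\]
are smooth of dimensions at most $3,2,1$, and $a_3$ is a non-zero-divisor
in $D$.

Choose $p,q\in R$ with $ap-qa_2\equiv1$ modulo $(a_3,\dots,a_d)$, and put
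\[
u_0=\bigl(a(b+p)-1,\ (b+p)a_2\bigr),\qquad u_1=(ab,\,a_2),\qquad
\lambda=1-a_d\in I .
\]
Over $B$ we have $\lambda=1$ and
$u_0=(b,a_2)\left(\begin{smallmatrix}a&a_2\\q&p\end{smallmatrix}\right)$,
where the matrix has determinant $1$. Proposition \ref{mult} gives
\[
\msp(u_0)=\msp(b,a_2)\,\msp(a,a_2)=\msp(u_1)\quad\text{in }\KSp(B).
\]
By Proposition \ref{orbit}, the images over $A$ of the two rows
$(\lambda u_i,a_3,\dots,a_d)\in\Um_d(R)$ lie in one $\E_d(A,I)$-orbit. Both
rows are congruent to $e_d$ modulo $I$. So Theorem \ref{excision}, with the
first and last coordinates interchanged, shows that they lie in one
$\E_d(R)$-orbit. Since $\lambda u_i\equiv u_i$ modulo $a_dR$, we conclude that
\[
[b,a_2,\dots,a_d]\ast[a,a_2,\dots,a_d]=[u_0,a_3,\dots,a_d]
=[u_1,a_3,\dots,a_d]=[ab,a_2,\dots,a_d].\qedhere
\]
\end{proof}

\begin{remark}
{\rm The group structures in Theorems 6.8, 8.1 and 8.2 of \cite{GGR} are those
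given by the $Vv$ rule, so Theorem \ref{main} contains all three statements.
These structures were constructed in \cite{vdK2} for $d\geq4$, in \cite{RvdK}
for $d=3$ and $I=A$, and in (\cite{GGR}, \S5) for $d=3$ and $I$ principal. The
proof above uses only the rule and nothing from the constructions. We make no
claim that such a structure exists when $d=3$ and $I$ is not principal.}
\end{remark}

Smoothness of $A$ entered only through Lemma \ref{bertini} and Corollary
\ref{homotopy}. Together with the results of \cite{KS1,KS2}, this suggests a
question.

\begin{question}
Does Theorem \ref{main} hold for every affine algebra of dimension $d\geq3$
over an algebraically closed field?
\end{question}

\end{document}
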